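\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[parfill]{parskip}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tg}{\tilde g}
\newcommand{\tn}{\tilde\nabla}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\Ent}{\mathrm{Ent}}

\begin{document}

\title{Wang's boundary area conjecture holds asymptotically}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
X. Wang conjectured that a compact $n$-manifold with nonnegative Ricci curvature and boundary principal curvatures at least $1$ satisfies $|\partial M|\le|\Sp^{n-1}|$. We prove that $|\partial M|\le(1+o(1))|\Sp^{n-1}|$ as $n\to\infty$, uniformly over all such manifolds. We also show that the conjectured inequality holds in every dimension up to one absolute constant. No assumption is made on volume, sectional curvature or topology.
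\end{abstract}
\maketitle

\section{Introduction}

The theorems of Lichnerowicz and Obata single out the round sphere among closed manifolds with a positive lower Ricci bound. Their counterparts on manifolds with boundary rest on Reilly's formula \cite{R}. Chen, Lai and Wang \cite{CLW} treated the Robin boundary condition, where the extremal manifolds are spherical caps. The general problem behind these results is to determine how much of the geometry is controlled by lower bounds on the Ricci curvature and on the second fundamental form $h$ of the boundary.

The basic case is the one modelled on the Euclidean unit ball $\mathbb B^n$:
\begin{equation}\label{hyp}
\Ric_g\ge0\quad\text{in }M,\qquad h\ge g\quad\text{on }\partial M .
\end{equation}
Under (\ref{hyp}), Xia \cite{X} proved the Lichnerowicz--Obata type estimate $\lambda_1(\partial M)\ge n-1$. X. Wang \cite[Conjecture 2]{Wa} conjectured the corresponding Bishop inequality
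\begin{equation}\label{conj}
|\partial M|\le|\Sp^{n-1}|.
\end{equation}
For $n=2$ this follows from the Gauss--Bonnet formula, and for $n=3$ from Xia's estimate and Hersch's inequality (see \cite{Wa}). It also holds under nonnegative sectional curvature, even for Alexandrov spaces \cite{GL,GP}. Under (\ref{hyp}) alone, the Gauss equation gives no lower bound for the Ricci curvature of $\partial M$.

Wang proposed to deduce (\ref{conj}) from a uniqueness conjecture for a nonlinear Robin problem. That conjecture is now known to be false \cite{JS}, as is Escobar's related conjecture on the Steklov eigenvalue \cite{SWW,GH}. Yan and Zhu \cite{YZ} proved that a complete manifold satisfying (\ref{hyp}) is compact, and noted that their method gives no bound on the area. The boundary estimates of Bru\`e, Naber and Semola \cite{BNS} need a noncollapsing assumption. For $n\ge4$ we know of no published bound for $|\partial M|$ in terms of $n$ alone.

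Let $a_n$ be the supremum of $|\partial M|/|\Sp^{n-1}|$ over all smooth compact connected $n$-manifolds with nonempty boundary that satisfy (\ref{hyp}). The ball shows that $a_n\ge1$, and (\ref{conj}) says that $a_n=1$. Our main result is the following.

\begin{theorem}\label{main}
The number $a_n$ is finite for every $n\ge2$, and
\[
\lim_{n\to\infty}a_n=1 .
\]
In particular, (\ref{hyp}) implies $|\partial M|\le C|\Sp^{n-1}|$ with an absolute constant $C$.
\end{theorem}

\begin{corollary}\label{cor}
Let $(M^n,g)$ be complete and connected, with nonempty boundary, and assume (\ref{hyp}). Then
\[
|\pi_1(M)|\,|\partial M|\le a_n|\Sp^{n-1}|,\qquad |\pi_1(M)|\,|M|\le a_n|\mathbb B^n| .
\]
In particular, for every $\varepsilon>0$ and $n\ge n(\varepsilon)$, the condition $|\partial M|\ge(\frac12+\varepsilon)|\Sp^{n-1}|$ forces $M$ to be simply connected.
\end{corollary}

Ros's inequality \cite{Ro} gives $|\partial M|\ge n|M|$. The first step towards Theorem \ref{main} shows that the area is exponentially smaller than $|\Sp^{n-1}|$ unless this is almost an equality.

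\begin{theorem}\label{rough}
There are absolute constants $C,c>0$ with the following property. Let $(M^n,g)$, $n\ge4$, be compact and connected, with nonempty boundary, and assume (\ref{hyp}). Write $|\partial M|=(1+\kappa)n|M|$. Then
\[
|\partial M|\le C\,n^{5/2}\,e^{-cn\min\{\kappa,1\}^2}\,|\Sp^{n-1}| .
\]
\end{theorem}

Both proofs use conformal changes that trade the convexity of the boundary for interior curvature. For Theorem \ref{rough} we follow geodesics of the new metric between boundary points, and show that most of them meet the boundary at angles which are not too small.

For Theorem \ref{main} we may then assume that $\kappa$ is small. The torsion function $w$ satisfies the Obata type equation $\nabla^2w=-g$ approximately in $L^2$, and we pass essentially to the metric $g/(1-2w)$. For the ball this is the half cylinder $\Sp^{n-1}\times[0,\infty)$. We prove an entropy inequality on a cone over this metric. A Hardy inequality removes the axial direction, so that the constants are asymptotically those of $\mathbb R^n$, the cone over $\Sp^{n-1}$. We then test the inequality on couplings concentrated on chords of length about $n^{-1/2}$. Their distribution can be estimated because the geodesic flow preserves the Liouville measure.

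Several ingredients come from earlier work. The volume bound in Lemma \ref{jac} is a boundary version of the spectral Bishop inequality of Antonelli and Xu \cite{AX}; our proof uses a reparametrization of the kind found in \cite{WY}. Time changes adapted to a boundary appear in \cite{FW,HS}. Section \ref{sec.ent} builds on the semigroup proof of dimensional logarithmic Sobolev inequalities \cite{BL,BGL}, and Lemma \ref{score} has a well known analogue for Ricci flow \cite{Ba}. The final differential inequality is a variant of the Herbst argument in the Hamilton--Jacobi form of \cite{BoGL}.

We emphasize that we do not prove $a_n=1$ for any fixed $n\ge4$, and we claim no rate of convergence in Theorem \ref{main}.

The paper is organized as follows. Section \ref{sec.pre} fixes notation and collects properties of the torsion function. Theorem \ref{rough} is proved in Section \ref{sec.geo}. Section \ref{sec.ent} contains the entropy inequality, and Section \ref{sec.cou} the proofs of Theorem \ref{main} and Corollary \ref{cor}. Appendix \ref{sec.app} proves the angle estimate needed in Section \ref{sec.geo}.

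\section{Preliminary}\label{sec.pre}

Throughout, $(M^n,g)$ is smooth, compact and connected, has nonempty boundary and satisfies (\ref{hyp}), and $n\ge4$.

\begin{itemize}
\item[(i)] \textbf{Notation.} We put $m=n-1$, $A=|\partial M|$, $V=|M|$ and $\kappa=A/(nV)-1$. The outward unit normal is $\nu$, $h(v,v')=\langle\nabla_v\nu,v'\rangle$, and $H=\operatorname{tr}h\ge m$. The letters $C,c$ denote positive absolute constants.
\item[(ii)] \textbf{Convexity.} In a compact manifold with strictly convex boundary, any two distinct points are joined by a minimizing geodesic. It meets the boundary at most at its endpoints, and does so transversally.
\item[(iii)] \textbf{Conformal change.} If $\tg=e^{2\psi}g$, then
\begin{equation}\label{conf}
\Ric_{\tg}+(n-2)\big(\tn^2\psi+d\psi\otimes d\psi\big)=\Ric_g-(\Delta\psi)g,
\end{equation}
and each principal curvature $k$ of $\partial M$ becomes $e^{-\psi}(k+\partial_\nu\psi)$.
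\item[(iv)] \textbf{Entropy.} For a probability measure $\gamma$ and a finite measure $\omega$ with $\gamma\ll\omega$, put $\Ent(\gamma|\omega)=\int\log\frac{d\gamma}{d\omega}\,d\gamma$. Jensen's inequality gives
\begin{equation}\label{DV}
\int\Phi\,d\gamma\le\Ent(\gamma|\omega)+\log\int e^\Phi\,d\omega .
\end{equation}
\end{itemize}

Let $w\ge0$ solve $\Delta w=-n$ in $M$ with $w=0$ on $\partial M$. Set
\[
B=\nabla^2w+g,\qquad Q=1-|\nabla w|^2-2w .
\]
The tensor $B$ is trace free. The next lemma is Weinberger's classical $P$-function argument.

\begin{lemma}\label{tors}
We have $Q\ge0$, $\kappa\ge0$ and $2|B|^2\le-\Delta Q$. Moreover,
\[
\int_M(-\Delta Q)\le2mn\kappa V,\qquad \int_MQ\le2(\kappa+\sqrt\kappa)V .
\]
\end{lemma}

\begin{proof}
Bochner's formula gives $-\Delta Q=2|B|^2+2\Ric(\nabla w,\nabla w)$. On $\partial M$,
\[
-\partial_\nu Q=2|\nabla w|\,(m-H|\nabla w|)\le2m|\nabla w|\,(1-|\nabla w|).
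\]
The minimum of $Q$ is attained at a boundary point. There $\partial_\nu Q\le0$, so $|\nabla w|\le1$. Hence $Q\ge0$ on $M$. Since $\int_{\partial M}|\nabla w|=nV$, we get $n\kappa V=\int_{\partial M}(1-|\nabla w|)\ge0$, and the first integral bound follows. Finally $\nabla Q=-2B\nabla w$, so
\[
n\int_MQ=\int_{\partial M}Q|\nabla w|+\int_M\langle\nabla Q,\nabla w\rangle\le2n\kappa V+2\int_M|B|\le2n(\kappa+\sqrt\kappa)V.\qedhere
\]
\end{proof}

Multiplying $\Delta w=-n$ by $f^2$ and using $|\nabla w|\le1$, we obtain
\begin{equation}\label{trace}
n\|f\|^2\le\int_{\partial M}f^2+2\|f\|\,\|\nabla f\|
\end{equation}
for smooth $f$, where $\|\cdot\|$ is the norm of $L^2(M)$. We also need Escobar's Steklov estimate \cite{E}.

\begin{theorem}[Escobar]\label{esc}
Assume (\ref{hyp}). If $f\in C^\infty(M)$ and $\bar f$ is its mean over $\partial M$, then $\int_{\partial M}(f-\bar f)^2\le2\|\nabla f\|^2$.
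\end{theorem}

\section{Conformal Geodesics and The Proof of Theorem \ref{rough}}\label{sec.geo}

Put $\theta=m/n$. Let $u\ge1$ be a smooth function such that
\begin{equation}\label{super}
-\Delta u\ge\lambda u\quad\text{in }M,\qquad\partial_\nu u+\theta u\ge0\quad\text{on }\partial M
\end{equation}
for some $\lambda>0$. The metric $\tg=u^2g$ has strictly convex boundary. Suppose that $u(x)=1$ at a point $x\in\partial M$. Along a minimizing $\tg$-geodesic from $x$, with arclength $s$, let $J(s)$ be the density of the $\tg$-volume in polar coordinates. Define $z$ and a new parameter $t$ by
\[
J=u^{m-1}z^m,\qquad t=\int_0^su^{-2(m-1)/m}\,ds .
\]

\begin{lemma}\label{jac}
Let $k=\sqrt{\lambda/m}$. Up to the cut point,
\[
t\le\frac\pi k,\qquad z\le\frac{\sin kt}k,\qquad\frac1z\frac{dz}{dt}\le\frac1t .
\]
Consequently $V\le(m/\lambda)^{n/2}|\Sp^n|$.
\end{lemma}

\begin{proof}
Let $\psi=\log u$, and let primes denote $d/ds$. We have $-\Delta\psi\ge\lambda+|\nabla\psi|^2$ and $u^{-2}|\nabla\psi|^2\ge\psi'^2$. By (\ref{conf}), the Ricci curvature of $\tg$ in the direction of the geodesic is at least $\lambda u^{-2}-(m-1)\psi''-(m-2)\psi'^2$.

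Insert $J'/J=(m-1)\psi'+mz'/z$ in the Riccati inequality. The terms $\psi''$ cancel, and since $(m-1)^2/m\ge m-2$ we get
\[
z''+\frac{2(m-1)}m\psi'z'+k^2u^{-2}z\le0 .
\]
Equivalently, $z_{tt}+k^2u^{2-4/m}z\le0$. Hence $z_{tt}+k^2z\le0$, with $z(0)=0$ and $z_t(0)=1$. Sturm comparison gives the three inequalities. The $g$-volume element is $u^{-n}J\,ds=u^{-2}z^m\,ds\le z^m\,dt$, and integration gives the bound for $V$.
\end{proof}

\begin{proposition}\label{AV}
$A^2\le1152\,n^5\,|\Sp^m|\,V$.
\end{proposition}

\begin{proof}
Take $u=e^{\theta w}$. It satisfies (\ref{super}) with $\lambda=m-1$, and $u=1$ on $\partial M$. Thus $g$ and $\tg$ induce the same metric on $\partial M$, and the principal curvatures for $\tg$ are at least $1/n$.

For $x,y\in\partial M$ let $r$ be their $\tg$-distance, and let $\rho=\min\{r,1\}$. For almost every pair the minimizing geodesic is unique and its endpoints are not conjugate (see Appendix \ref{sec.app}). Let $q_x,q_y\in(0,1]$ be the cosines of the angles it makes with the normal lines at $x$ and $y$.

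Along this geodesic $u\le e^s$, so at $y$ we have $\rho/3\le t\le r$. Also $u'\le0$ at $y$. Since $m\ge3$, Lemma \ref{jac} gives
\[
J\le\Big(\frac m{m-1}\Big)^{m/2}\rho^m\le2\rho^3,\qquad \Delta_{\tg}r=\frac{J'}J\le\frac{3m}\rho\qquad\text{at }y .
\]
By Lemma \ref{angle}, for every $x$ the mean of $\rho/q_y$ over $y\in\partial M$ is at most $3n^2$. By Markov's inequality and symmetry, the pairs with $q_x,q_y\ge\rho/(12n^2)$ form a set of measure at least $A^2/2$.

Now integrate $u^{-n}$ over the unit tangent bundle of $\tg$ by Santal\'o's formula, keeping only minimizing chords. The measure on initial directions at $x$ corresponds to $q_yJ^{-1}dy$. Also $\int_0^ru^{-n}ds\ge\int_0^re^{-ns}ds\ge\rho/(2n)$. Therefore
\[
|\Sp^m|\,V\ge\iint_{\partial M\times\partial M}\frac{q_xq_y}J\,\frac\rho{2n}\,dx\,dy\ge\frac{A^2}2\cdot\frac1{144n^4}\cdot\frac1{4n}.\qedhere
\]
\end{proof}

\begin{lemma}\label{robin}
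The first eigenvalue $\lambda$ of $-\Delta$ with the Robin condition $\partial_\nu f+\theta f=0$ satisfies
\[
\lambda\ge m-2+cn\min\{\kappa,1\}^2 .
\]
\end{lemma}

\begin{proof}
Let $f>0$ be the eigenfunction with $\|f\|=1$, and put $D=2(\lambda-m+2)$. By (\ref{trace}),
\[
\lambda=\|\nabla f\|^2+\theta\int_{\partial M}f^2\ge m+\|\nabla f\|^2-2\|\nabla f\| ,
\]
so $\|\nabla f\|^2\le D$. Let $b=\|f-\bar f\|$. Theorem \ref{esc} and (\ref{trace}) give $nb^2\le2D+2b\sqrt D$, hence $b^2\le3D/m$.

If $D\ge m/12$ there is nothing more to prove. Otherwise $b\le1/2$. From $\bar f\sqrt V\ge1-b$ and $\theta\bar f^2A\le\lambda$ we get
\[
1+\kappa\le\frac\lambda{m(1-b)^2}\le1+C\sqrt{D/n}.\qedhere
\]
\end{proof}

\textbf{Proof of Theorem \ref{rough}.}
The eigenfunction $f$ of Lemma \ref{robin} is superharmonic, so its minimum is attained on $\partial M$. Lemma \ref{jac} applies to $u=f/\min f$, and with Lemma \ref{robin} it gives
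\[
V\le(m/\lambda)^{n/2}|\Sp^n|\le Ce^{-cn\min\{\kappa,1\}^2}|\Sp^m| .
\]
Now apply Proposition \ref{AV}. \hfill$\Box$

\section{An Entropy Inequality}\label{sec.ent}

In this section and the next, $n$ is large and
\begin{equation}\label{big}
A\ge|\Sp^m| .
\end{equation}
Theorem \ref{rough} then gives $\kappa\le C\sqrt{\log n/n}$. The symbol $o(1)$ refers to $n\to\infty$ and is uniform in $M$.

Put
\[
\varphi=e^{2\psi}=\frac1{1+n^{-2}-2w},\qquad\tg=\varphi g,\qquad d\mu=\frac{\varphi\,dV}{\int_M\varphi\,dV},\qquad X=\nabla w=\tn\psi .
\]
The operator $L=\varphi^{-1}\Delta=\Delta_{\tg}-(n-2)X$ is the weighted Laplacian of $(M,\tg,\mu)$. Since $Q\ge0$,
\[
|X|^2_{\tg}=\varphi|\nabla w|^2\le\frac1{1+n^{-2}},\qquad\operatorname{div}_\mu X=L\psi=-n+2|X|_{\tg}^2\le-(n-2).
\]
The boundary is convex for $\tg$. By (\ref{conf}), the Bakry--\'Emery tensor satisfies
\begin{equation}\label{BE}
\Ric_{\tg}+(n-2)\tn^2\psi\ge(n-2)(\tg-d\psi\otimes d\psi)\ge\frac1{2n}\tg .
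\end{equation}
If $f\ge0$ vanishes on $\partial M$, integration by parts gives
\begin{equation}\label{ibp}
(n-2)\int f\,d\mu\le\int Xf\,d\mu .
\end{equation}
Applying this to a square, we obtain the Hardy inequality
\begin{equation}\label{hardy}
\int f^2d\mu\le\frac4{(n-2)^2}\int(Xf)^2d\mu\qquad\text{whenever }f|_{\partial M}=0 .
\end{equation}

\begin{lemma}\label{avg}
Let $\mu_0=dV/V$. Then
\begin{itemize}
\item[(i)] $n\int w\,d\mu=1+o(1)$, $\ n^2\int w^2d\mu\le C$, and $\Ent(\mu|\mu_0)=o(1)$;
\item[(ii)] each of $\int(1-|\nabla w|^2)\,d\mu_0$, $\ \int(1-|X|^2_{\tg})\,d\mu$ and $n^{-2}\int|\tn_XX|^2_{\tg}\,d\mu$ is at most $Cn^{-1/5}$.
\end{itemize}
\end{lemma}

\begin{proof}
We have $(n-2)\int\varphi\,dV\le-\int\Delta\psi\,dV\le nV$, so $\mu\ge(1-3/n)\mu_0$. Also $n\int w\,d\mu_0=\int|\nabla w|^2d\mu_0\le1$. Since $1-|\nabla w|^2=Q+2w$, Lemma \ref{tors} gives the first two bounds in (ii). It follows that $n\int w\,d\mu\ge1-o(1)$. The remaining claims in (i) follow from (\ref{ibp}) with $f=w$, $f=w^2$ and $f=\log((1+n^{-2})\varphi)$.

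Next, $\tn_XX=BX-(1-|X|^2_{\tg})X$, so $|\tn_XX|_{\tg}\le|B|+1$. In $M$ we have $-\Delta\varphi\le2n\varphi^2$ and $0\le Q\le1/\varphi$. On $\partial M$ the function $\varphi$ is a constant less than $1$, and $\partial_\nu\varphi\le0$. Green's formula and Lemma \ref{tors} give
\[
2\int_M\varphi|B|^2\le\int_M\varphi(-\Delta Q)\le2n\int_M\varphi+2mn\kappa V .
\]
This proves the last bound in (ii).
\end{proof}

By a \emph{partition} we mean a finite family of positive Lipschitz functions $k_j$ with $\sum_jk_j=1$. We write $\ell_j=\log k_j$. For an expression $\Phi(\ell)$ we put $[\Phi(\ell)]=\sum_jk_j\Phi(\ell_j)$; in this section square brackets around such expressions always have this meaning. Let $P_s$ be the Neumann semigroup of $L$.

\begin{lemma}\label{score}
If $k_j=P_s\hat k_j$ for a partition $(\hat k_j)$ of $M$, then for every $\tg$-unit vector $e$,
\[
[(e\ell)^2]+[(e\ell)^4]^{1/2}\le Cs^{-1}\exp(-s/(2n)).
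\]
\end{lemma}

\begin{proof}
Let $\varrho=1/(2n)$ and $b=\varrho/(e^{2\varrho s}-1)\le e^{-\varrho s}/(2s)$. By (\ref{BE}) and convexity, $|\tn P_sf|\le e^{-\varrho s}P_s|\tn f|$; see \cite{FW}. This implies the reverse logarithmic Sobolev inequality \cite[Section 5.5]{BGL}
\[
\frac{|\tn P_sf|^2}{P_sf}\le2b\,\big(P_s(f\log f)-P_sf\log P_sf\big).
\]
Let $p$ be the heat kernel measure at the base point of $e$, and let $\zeta$ be the derivative along $e$ of the logarithm of the kernel. The inequality says that $(\int\zeta\,d\gamma)^2\le2b\,\Ent(\gamma|p)$ for probability measures $\gamma$ with smooth positive density. Taking $\gamma$ proportional to $e^{a\zeta}p$ gives $\int e^{a\zeta}dp\le e^{ba^2/2}$ for all real $a$. Hence $\int\zeta^4dp\le Cb^2$.

Now $e\ell_j=k_j^{-1}\int\zeta\hat k_j\,dp$. Jensen's inequality gives $[(e\ell)^2]^2\le[(e\ell)^4]\le\int\zeta^4dp$.
\end{proof}

We pass to a truncated cone over $(M,\tg)$. Let $\chi$ be the probability measure on the interval $\sqrt n/2\le r\le2\sqrt n$ with density proportional to $r^me^{-r^2/2}$. Let $\Omega$ be the product of this interval with $M$. In this section $\E$ denotes integration against $\chi\otimes\mu$. Put
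\[
\sigma=r^{-2},\qquad\cL=\partial_r^2+\Big(\frac mr-r\Big)\partial_r+\sigma L,\qquad\Gamma(f)=f_r^2+\sigma|\tn f|^2 .
\]
Here and until the end of the section, norms on $M$ refer to $\tg$. For a partition of $\Omega$, define its information and its Fisher information by
\[
\cI=\sum_j\E\Big(k_j\log\frac{k_j}{\E k_j}\Big),\qquad\cJ=\E[\Gamma(\ell)] .
\]
Although $\Omega$ has dimension $n+1$, the main terms in the next inequality are those of Gaussian space of dimension $n$.

\begin{proposition}\label{LSI}
For every partition of $\Omega$ and $0<\tau\le n^{-1/2}$,
\[
\cI\le\Big(1+\frac C{n^2}\Big)\tau\cJ+\frac n2\log\frac1{2e\tau}+n\tau+C\log\Big(1+\frac1{\sqrt{n\tau}}\Big)+Cn^{-1/10}\log\frac n\tau .
\]
\end{proposition}

\begin{proof}
Put $\varepsilon=n^{-1/10}$ and
\[
\Lambda(t)=\frac{\exp(-t/(16n^2))}{t+\tau/n^2},\qquad\text{so that}\qquad\int_0^\infty\Lambda\,dt\le C\log\frac n\tau .
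\]

\emph{Step 1: the flow.} First replace $k_j$ by $P_{s_0}k_j$, where $s_0=\tau/(8n^3)$. By the gradient estimate and the Cauchy--Schwarz inequality, neither the radial nor the angular part of $\cJ$ increases under $P_s$. The information decreases by at most $4ns_0\cJ\le\tau\cJ/n^2$. So it suffices to treat the new partition.

Evolve it by the Neumann semigroup of $\cL$. It remains a partition. Expansion in the Neumann eigenfunctions of $L$ shows that it is smooth on $\Omega$ for $t>0$. The functions $\cI(t)$ and $\cJ(t)$ are continuous at $0$, $\cI'=-\cJ$, and $\cI(t)\to0$ as $t\to\infty$.

The operator $\cL-L/(8n)$ generates a Markov semigroup which commutes with $P_s$. Hence, for each fixed $r$, Lemma \ref{score} applies at time $t$ with $s=s_0+t/(8n)$. It gives
\begin{equation}\label{mom}
\sigma[(e\ell)^2]\le C\Lambda,\qquad\sigma^2[(e\ell)^4]\le C\Lambda^2\qquad\text{for }|e|=1 .
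\end{equation}

\emph{Step 2: the Bochner formula.} Let $\Gamma_2(\ell)=\frac12\cL\Gamma(\ell)-\Gamma(\ell,\cL\ell)$, and let $\Gamma_2^L$ be the corresponding expression for $L$. Direct computation gives
\begin{align*}
\Gamma_2(\ell)={}&\ell_{rr}^2+\Gamma(\ell)+m\sigma\ell_r^2+\frac{2\sigma}r\ell_rL\ell+2\sigma\Big|\tn\ell_r-\frac{\tn\ell}r\Big|^2\\
&+\sigma^2\big(\Gamma_2^L(\ell)-(n-2)|\tn\ell|^2\big).
\end{align*}
Using (\ref{BE}) and $L=\Delta_{\tg}-(n-2)X$, and completing a square, we get
\begin{align*}
\Gamma_2(\ell)\ge{}&\ell_{rr}^2+\Big|\sigma\tn^2\ell+\frac{\ell_r}r\tg\Big|^2+\Gamma(\ell)\\
&-\sigma\ell_r^2-(n-2)\sigma\Big(\sigma(X\ell)^2+\frac2r\ell_r\,X\ell\Big).
\end{align*}
For a number $\beta\ge0$ set
\begin{gather*}
R=[\ell_r^2],\qquad F=\sigma[d_M\ell\otimes d_M\ell],\qquad Y=F(X,X),\\
Z=\sigma\tn^2\ell+\Big(\frac{\ell_r}r+\beta\Big)\tg,\qquad S=[|Z|^2].
\end{gather*}
Differentiating $\sum k_j=1$ gives $[\ell_r]=0$, $[\ell_{rr}]=-R$ and $[Z]=\beta\tg-F$. Therefore
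\[
[\ell_{rr}^2]\ge(R-\beta)^2+2\beta R-\beta^2,\qquad[|Z-\beta\tg|^2]=S+2\beta\operatorname{tr}F-n\beta^2 .
\]

We have $(\partial_t-\cL)[\Gamma(\ell)]=-2[\Gamma_2(\ell)]$. By convexity, the outward derivative of $[\Gamma(\ell)]$ along $\partial M$ is nonpositive. At both ends of the interval its $r$-derivative is $-2\operatorname{tr}F/r$, so only the inner end contributes with the unfavourable sign. There the density of $\chi$ is at most $e^{-cn}$, and $\operatorname{tr}F\le Cn\Lambda$ by (\ref{mom}). Integrating over $\Omega$ and using $n\sigma\le4$, we find
\begin{equation}\label{dJ}
\tfrac12\cJ'\le-(1+2\beta)\cJ+n\beta^2+\mathcal R,
\end{equation}
where
\[
\mathcal R=\beta^2-\E S+C\varepsilon^{-1}\E Y+\E\big(C\varepsilon R-(R-\beta)^2\big)+\varepsilon\Lambda .
\]

\emph{Step 3: removing one dimension.} Assume $\beta\le C\Lambda$. The field $X$ is normal along $\partial M$, so $\sqrt{k_j}\,X\ell_j$ vanishes there. Moreover,
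\[
X\big(\sqrt{k_j}\,X\ell_j\big)=\sqrt{k_j}\Big(\tn^2\ell_j(X,X)+(\tn_XX)\ell_j+\tfrac12(X\ell_j)^2\Big),
\]
and $\sigma[\tn^2\ell(X,X)^2]\le3r^2(S+\sigma R+\beta^2)$. Apply (\ref{hardy}) for each $r$ and $j$, multiply by $\sigma$, sum and integrate. With (\ref{mom}) and Lemma \ref{avg}(ii), this gives
\begin{equation}\label{Y}
\E Y\le C\Big(\frac{\E S+\Lambda^2}n+\frac{\E R}{n^2}+\varepsilon^2\Lambda\Big).
\end{equation}
We also have $\E Y\le C\Lambda$ by (\ref{mom}).

Write $X=|X|e$ with $|e|=1$. Then $S\ge|\beta\tg-F|^2\ge\beta^2-2\beta F(e,e)$, and $F(e,e)\le Y+C(1-|X|^2)\Lambda$. Hence
\begin{equation}\label{rank}
\beta^2-\E S\le\min\{\beta^2,\ 2\beta\,\E Y+C\varepsilon^2\beta\Lambda\}.
\end{equation}

If $\E S\ge2\beta^2$, then $\beta^2-\E S\le-\frac12\E S$. This absorbs the term $C\varepsilon^{-1}\E S/n$ which (\ref{Y}) contributes to $\mathcal R$. Otherwise $\E S\le C\Lambda^2$, so $\E S$ can be dropped from (\ref{Y}), and we use (\ref{rank}). In both cases,
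\begin{equation}\label{Rem}
\begin{aligned}
\mathcal R\le{}&C\beta\min\Big\{\beta,\frac{\Lambda^2}n\Big\}+C\varepsilon^2\beta\Lambda+\frac C\varepsilon\min\Big\{\Lambda,\frac{\Lambda^2}n\Big\}+C\varepsilon\Lambda\\
&+\E\Big(C\big(\varepsilon+\beta n^{-2}\big)R-(R-\beta)^2\Big).
\end{aligned}
\end{equation}

\emph{Step 4: integration in time.} Set
\[
a(t)=\tfrac12-(\tfrac12-\tau)e^{-2t}+\tau n^{-2}e^{2t},\qquad\beta(t)=\frac{(1-2\tau)e^{-2t}}{2a(t)}
\]
up to the time $t_*\le C\log(n/\tau)$ at which $a=1$. For $t>t_*$ set $a=1$ and $\beta=0$. Then
\[
a\le\min\{1,C(t+\tau)\},\qquad a\beta\le\tfrac12,\qquad\beta\le\frac{Ce^{-t}}{t+\tau}\le C\Lambda .
\]
By (\ref{dJ}),
\[
(a\cJ-\cI)'\le(1+a'-2a-4a\beta)\cJ+2na\beta^2+2a\mathcal R .
\]
The coefficient of $\cJ$ is $0$ for $t<t_*$ and $-1$ for $t>t_*$. The substitution $x=(1-2\tau)e^{-2t}$ gives
\[
\int_0^\infty2na\beta^2dt\le\frac n2\int_0^{1-2\tau}\frac{x\,dx}{1-x}=\frac n2\log\frac1{2e\tau}+n\tau .
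\]

It remains to integrate $2a\mathcal R$. The first term of (\ref{Rem}) contributes at most
\[
C\int_0^\infty\min\Big\{\frac1{t+\tau},\frac1{nt^2}\Big\}dt\le C\log\Big(1+\frac1{\sqrt{n\tau}}\Big).
\]
Since $a\min\{\Lambda,\Lambda^2/n\}\le C(\tau+1/n)\Lambda$, the next three terms contribute at most $C\varepsilon\log(n/\tau)$. For $t<t_*$ the last term is at most $C(\varepsilon\beta+\varepsilon^2+\beta^2n^{-2})$, which again contributes at most $C\varepsilon\log(n/\tau)$. For $t>t_*$ it is at most $C\varepsilon\cJ$, and it is absorbed by $-\cJ$.

Since $a(0)=(1+n^{-2})\tau$, $a\cJ\ge0$ and $\cI(\infty)=0$, the proposition follows.
\end{proof}

\begin{remark}\label{labels}
A partition assigns a random label $j$ to a point of $\Omega$, and $\cI$ is the mutual information of the point and the label. Proposition \ref{LSI} extends to labels in a standard Borel space, provided that the probability of each non-null set of labels is a positive Lipschitz function on $\Omega$. Indeed, grouping the labels into finitely many sets does not increase $\cJ$, by the Cauchy--Schwarz inequality, and $\cI$ is the supremum of the informations of such groupings.
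\end{remark}

\section{Couplings and The Proof of Theorem \ref{main}}\label{sec.cou}

We keep the assumption (\ref{big}) and put
\[
\delta=\log\frac{nV}{|\Sp^m|}=\log\frac A{|\Sp^m|}+o(1).
\]
Thus $\delta\ge-o(1)$, and we must show that $\delta\le o(1)$. In this section distances, gradients and norms refer to $g$.

For $T>0$ let $f_T(x,y)=n^2d(x,y)^2/(4T)$, and define
\[
\Psi(T)=\min_\gamma\Big(\Ent(\gamma|\mu\otimes\mu)+\int f_T\,d\gamma\Big).
\]
The minimum is over probability measures on $M\times M$ with both marginals equal to $\mu$. This is a Schr\"odinger problem with a continuous symmetric cost on a compact space. It is classical (see \cite{Le}) that the minimizer $\gamma_T$ is unique and has density $K_T(x,y)=\exp(b(x)+b(y)-f_T(x,y))$ with respect to $\mu\otimes\mu$. The marginal condition shows that $b$ is Lipschitz. Put
\begin{gather*}
I(T)=\Ent(\gamma_T|\mu\otimes\mu),\qquad\cE(T)=\int f_T\,d\gamma_T,\\
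j(T)=\frac T{n^2}\int\varphi(x)^{-1}|\nabla_x\log K_T|^2\,d\gamma_T .
\end{gather*}

Using $\gamma_{T}$ as a competitor for the parameter $\hat T$, we obtain
\begin{equation}\label{concave}
\Psi(\hat T)\le\Psi(T)+(T/\hat T-1)\,\cE(T).
\end{equation}
Adding the inequality with $T$ and $\hat T$ exchanged shows that $T\cE(T)$ is nondecreasing. Another competitor is obtained by cutting $M$ into cells of diameter at most $\sqrt T$ and choosing $x,y$ independently in a common cell. It shows that
\begin{equation}\label{growth}
0\le\cE(T)\le\Psi(T)\le C(M)\big(1+\log_+(1/T)\big).
\end{equation}

We compare $\Psi$ and $j$ with the values suggested by the ball. Define
\begin{gather*}
\Psi_0(T)=\log|\Sp^m|-\frac m2\log\frac{4\pi T}{n^2}+\frac T4-1,\\
G=\Psi-\Psi_0,\qquad D=(1+n^{-2})\cE-j .
\end{gather*}

\begin{lemma}\label{test}
\begin{itemize}
\item[(i)] For all $T>0$ we have $G(T)\ge\delta-C(1+T)$ and $D(T)\ge0$.
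\item[(ii)] Uniformly for $T$ in a fixed compact subset of $(0,\infty)$, we have $G(T)\ge\delta-o(1)$.
\item[(iii)] Fix also a constant $C_0$. Uniformly for those $T$ in (ii) with $G(T)\le C_0$, we have $D(T)\ge1+T/4-o(1)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $t=T/n^2$, and consider the symmetric measure
\[
d\omega=V^{-1}(4\pi t)^{-n/2}e^{-f_T}\,dV(x)\,dV(y).
\]
Choose $x$ according to $\mu_0$, and then a centred Gaussian vector $v\in T_xM$ with covariance $2t\,g$. Let $\mathcal A$ be the event that the geodesic $\mathsf c(s)=\exp_x(sv)$, $0\le s\le1$, is defined and minimizing. On $\mathcal A$ the Jacobian of $\exp_x$ is at most $1$ by Bishop's inequality. Hence $\omega$ is dominated by the law of $(x,\mathsf c(1))$ restricted to $\mathcal A$. In particular its mass is at most $1$.

Since $\Ent(\mu|\mu_0)=o(1)$, we have
\begin{equation}\label{KL}
0\le\Ent(\gamma_T|\omega)=G(T)-\delta+\tfrac12\log(4\pi T)+\tfrac T4-1+o(1)
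\end{equation}
uniformly for all $T>0$. This gives the first claim in (i).

For almost every $x$, the vector $-\nabla_x\log K_T$ equals $\nabla_xf_T$ minus its conditional mean given $x$. Hence, for every bounded vector field $\xi$ on $M$,
\begin{equation}\label{var}
j(T)\le t\int\big(1+n^{-2}-2w(x)\big)\,|\nabla_xf_T+\xi(x)|^2\,d\gamma_T .
\end{equation}
Since $t|\nabla_xf_T|^2=f_T$, the choice $\xi=0$ gives $D\ge0$.

Now let $T$ stay in a compact set. Put $\mathsf e=n\int_0^1|B(\mathsf c',\mathsf c')|\,ds$ on $\mathcal A$, and $\mathsf e=0$ elsewhere. The geodesic flow preserves the law of $(x,v)$ wherever it is defined, and $B$ is trace free. So Lemma \ref{tors} gives
\[
\E\,\mathsf e\le n\,\E|B(v,v)|\le\sqrt8\,nt\Big(\int|B|^2d\mu_0\Big)^{1/2}\le3T\sqrt\kappa=o(1).
\]
Define $U(x,y)=-\frac n2\langle\nabla_xd^2,\nabla w(x)\rangle$. Almost surely on $\mathcal A$, with $y=\mathsf c(1)$, we have $U(x,y)=n\langle v,\nabla w\rangle$. Integrating $\nabla^2w=B-g$ along $\mathsf c$ gives
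\begin{gather}
\big|nw(y)-nw(x)-U(x,y)+\tfrac n2|v|^2\big|\le\mathsf e,\label{ch1}\\
\big|U(x,y)+U(y,x)-n|v|^2\big|\le\mathsf e.\label{ch2}
\end{gather}
Here $n|v|^2-2T\to0$ in probability. Also $n\langle v,\nabla w\rangle=\sqrt{2T}\,|\nabla w|\,\zeta$, where $\zeta$ is a standard Gaussian variable independent of $x$. By Lemma \ref{avg}, $|\nabla w|\to1$ in probability.

To prove (ii), write $p=nw(x)$. By (\ref{ch1}), on $\mathcal A$ the nonnegative number $nw(y)$ differs from $p+\sqrt{2T}\zeta-T$ by a quantity tending to $0$ in probability. For all $p$ and all $\epsilon>0$,
\[
\int_{-\epsilon}^\infty e^{-(p+z)/2}\,\frac{e^{-(z-p+T)^2/(4T)}}{\sqrt{4\pi T}}\,dz\le\frac{e^{-T/4}}{\sqrt{4\pi T}}\int_{-\epsilon}^\infty e^{-z}dz .
\]
It follows that
\[
\int e^{-n(w(x)+w(y))/2}\,d\omega\le\frac{e^{-T/4}}{\sqrt{4\pi T}}+o(1).
\]
Apply (\ref{DV}) with $\Phi=-n(w(x)+w(y))/2$, whose $\gamma_T$-integral is $-1+o(1)$ by Lemma \ref{avg}. Together with (\ref{KL}), this proves (ii).

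In the situation of (iii), $\Ent(\gamma_T|\omega)$ is bounded. Applying (\ref{DV}) to multiples of indicator functions shows that sets of $\omega$-measure $o(1)$ have $\gamma_T$-measure $o(1)$.

Let $\bar U=\frac12(U(x,y)+U(y,x))$. By (\ref{ch2}), $\bar U-T\to0$ in $\omega$-measure. By symmetry, $\int e^{a|\bar U|}d\omega\le\int e^{a|U|}d\omega\le2e^{a^2T}$ for all $a>0$. Hence $\int e^{a|\bar U-T|}d\omega\le1+o(1)$ for each fixed $a$. Using (\ref{DV}) with $a$ arbitrarily large, and the symmetry of $\gamma_T$, we obtain
\[
\int U\,d\gamma_T=\int\bar U\,d\gamma_T=T+o(1).
\]

Take $\xi=\frac n2\nabla w$ in (\ref{var}), and put
\[
W=t|\nabla_xf_T+\xi|^2=f_T-\tfrac12U+\tfrac T4|\nabla w|^2\ge0 .
\]
Then $\int W\,d\gamma_T\le\cE(T)-T/4+o(1)$. Moreover $2W/n\to1$ in $\omega$-measure, and hence in $\gamma_T$-measure. By Lemma \ref{avg}(i), $nw(x)$ has mean $1+o(1)$ and is bounded in $L^2(\gamma_T)$. Therefore $\int2w(x)W\,d\gamma_T\ge1-o(1)$, and (iii) follows from (\ref{var}).
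\end{proof}

The entropy inequality lives on a cone, so it controls an average of $G$ over nearby values of $T$. Let $r$ have law $\chi$. Let $N$ be independent of $r$, with $\log N$ Gaussian of variance $\upsilon=8T/n^2$ and mean $-\upsilon/2$. Thus $\E N=1$. Put
\[
T'=\frac{nT}{r^2N},\qquad\bar G(T)=\E\,G(T'),
\]
and define $\bar\Psi,\bar\Psi_0,\bar I,\bar\cE$ in the same way. By (\ref{growth}), these are smooth functions of $T$.

\begin{proposition}\label{ode}
Fix $T_1>1$. There is a number $\alpha=\alpha(n,T_1)=o(1)$ such that, uniformly for $0<T\le T_1$,
\begin{align*}
(1-\alpha)\bar G+2T\frac{d\bar G}{dT}\le{}&1+\frac T4-\E\big(N\,D(T')\big)\\
&+C\log\Big(1+\frac1{\sqrt T}\Big)+o(1)\Big(1+\log_+\frac1T\Big).
\end{align*}
\end{proposition}

\begin{proof}
Up to exponentially small errors, $r^2$ has the chi-square law with $n$ degrees of freedom. By Stirling's formula,
\[
\E\, r^{-2}=\frac{1+o(1)}n,\qquad\E\log r^2=\log n-\frac1n+O(n^{-2}),
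\]
and $\log r^2$ has differential entropy $\frac12\log(4\pi e/n)+o(1)$. Also $\log|\Sp^m|=\frac n2\log\frac{2\pi e}n+\frac12\log\frac n\pi+o(1)$. Computing from the definition of $\Psi_0$, we get
\begin{equation}\label{psi0}
\begin{aligned}
\bar\Psi_0&=\frac n2\log\frac{en}{2T}+\frac12\log\frac{4T}n+\frac T4-\frac32+o(1),\\
T\frac{d\bar\Psi_0}{dT}&=-\frac m2+\frac T4+o(1).
\end{aligned}
\end{equation}

Assign to $(r,x)\in\Omega$ the random label $(\log(r^2N),y)$, where $y$ has law $K_{T'}(x,\cdot)\mu$. Remark \ref{labels} applies, because $\log K_{T'}$ has Lipschitz constant at most $C(M)/T'$ and $1/T'$ is integrable.

The parameter $T'$ is a function of the first component of the label. Given that component, $y$ has law $\mu$. So the mutual information is $\bar I$ plus the mutual information of $r$ and $\log(r^2N)$. Adding independent noise does not decrease differential entropy. Hence
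\[
\cI\ge\bar I+\frac12\log\frac{4\pi e/n}{2\pi e\upsilon}+o(1)=\bar I+\frac12\log\frac n{4T}+o(1).
\]
With $\tau=T/n$, the Fisher information is given by
\[
\tau\cJ=\frac{4\tau}\upsilon\,\E\,r^{-2}+\E\big(N\,j(T')\big)=\frac12+o(1)+\E\big(N\,j(T')\big).
\]

Weighting the law of $N$ by $N$ amounts to replacing $N$ by $e^\upsilon N$. Since $T\cE(T)$ is nondecreasing,
\[
\E\big(N\,\cE(T')\big)=\E\,\cE(e^{-\upsilon}T')\le e^\upsilon\bar\cE .
\]
Let $\mathsf R$ denote any quantity bounded above by terms of the form in the second line of the assertion. Proposition \ref{LSI}, (\ref{psi0}) and $\bar\Psi=\bar I+\bar\cE$ now give
\begin{equation}\label{pre}
\bar G\le(2+\alpha)\bar\cE-m+1+\frac{3T}4-\E\big(N\,D(T')\big)+\mathsf R,\qquad\alpha=\frac{CT_1}{n^2}.
\end{equation}
By (\ref{growth}) and (\ref{psi0}), $\alpha\bar\cE\le\alpha\bar\Psi\le\alpha\bar G+\mathsf R$.

Finally, increase $T$ to $e^sT$ with $s>0$. We can realize the new $T'$ as $e^sT'/N_1$, where $N_1$ is independent of $T'$ and has mean $1$. By (\ref{concave}), $\bar\Psi(e^sT)\le\bar\Psi(T)+(e^{-s}-1)\bar\cE(T)$. Letting $s\to0$ and using (\ref{psi0}), we get
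\[
\bar\cE\le-T\frac{d\bar\Psi}{dT}=-T\frac{d\bar G}{dT}+\frac m2-\frac T4+o(1).
\]
Substituting this for the term $2\bar\cE$ in (\ref{pre}) proves the proposition.
\end{proof}

\textbf{Proof of Theorem \ref{main}.}
As recalled in the introduction, $a_2=a_3=1$. Theorem \ref{rough} shows that $a_n<\infty$ for $n\ge4$. It remains to prove $\delta\le o(1)$ under (\ref{big}).

Fix $T_1>1$ and multiply the inequality of Proposition \ref{ode} by $\frac12T^{-(1+\alp{}ha)/2}$. The left side becomes the derivative of $T^{(1-\alpha)/2}\bar G(T)$. For each fixed $M$, this function tends to $0$ as $T\to0$, by (\ref{growth}). Integrating from $0$ and using only $D\ge0$, we obtain
\[
\bar G(T)\le C(T_1)\qquad\text{for }1\le T\le T_1 .
\]

For $T$ in this range, Lemma \ref{test}(i) and Markov's inequality show that $G(T')>C_0$ has probability at most $C(T_1)/C_0$. Moreover, $T'-T\to0$ and $N\to1$ in $L^1$. Since $C_0$ is arbitrary and $D\ge0$, Lemma \ref{test}(iii) gives
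\[
\E\big(N\,D(T')\big)\ge1+\frac T4-o(1)\qquad\text{uniformly for }1\le T\le T_1 .
\]

Integrate again, using $D\ge0$ on $(0,1)$ and this improved bound on $[1,T_1]$. The result is
\[
\bar G(T_1)\le\frac C{\sqrt{T_1}}\Big(1+\int_0^{T_1}\log\Big(1+\frac1{\sqrt T}\Big)\frac{dT}{\sqrt T}\Big)+o(1),
\]
where $C$ is absolute. On the other hand, parts (i) and (ii) of Lemma \ref{test} give $\bar G(T_1)\ge\delta-o(1)$. Hence
\[
\limsup_{n\to\infty}\log a_n\le\frac{C(1+\log T_1)}{\sqrt{T_1}}.
\]
Letting $T_1\to\infty$ completes the proof. \hfill$\Box$

\textbf{Proof of Corollary \ref{cor}.}
The universal cover of $M$ is complete and satisfies (\ref{hyp}), so it is compact by the main theorem of \cite{YZ}. Its volume and boundary area are $|\pi_1(M)|$ times those of $M$. Apply Theorem \ref{main} and the inequality $nV\le A$ to the cover. \hfill$\Box$

\section{Appendix: Angles of Chords}\label{sec.app}

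Let $(M^n,\tg)$, $n\ge4$, be compact and connected, with boundary principal curvatures at least $k>0$. Fix $x\in\partial M$, and put $r=d_{\tg}(x,\cdot)$ and $\rho=\min\{r,1\}$. A bar denotes differentiation on $\partial M$.

Minimizing geodesics reach the boundary transversally. Distance functions from nearby points on these geodesics are smooth upper supports for $r$. Hence $r$ is locally semiconcave on $\partial M\setminus\{x\}$.

At a point $y$ where $\bar\nabla r$ exists, it determines the final velocity of a minimizing geodesic, which is therefore unique. Conjugate endpoints are critical values of the smooth map sending an initial direction to its exit point, so they form a null set. Thus $r$ is smooth in a neighbourhood in $M$ of almost every $y\in\partial M$. At such points put
\[
q=\partial_\nu r=\sqrt{1-|\bar\nabla r|^2}.
\]
In a Euclidean convex body with these curvature bounds, Blaschke's rolling theorem gives $q\ge kr/2$. The following lemma is an averaged substitute.

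\begin{lemma}\label{angle}
If $b\ge0$ and $\Delta_{\tg}r\le b/\rho$ almost everywhere on $\partial M$, then the mean of $\rho/q$ over $\partial M$ is at most $(b+2)/k$.
\end{lemma}

\begin{proof}
By strict convexity and compactness, a chord which meets the boundary with small cosine $q$ has length at most $C(M)q$. So $r/q$ is bounded.

Let $a^{ij}=\bar g^{ij}+q^{-2}r^ir^j$. Since $\tn^2r$ annihilates $\tn r$, we have $a^{ij}\tn^2_{ij}r=\Delta_{\tg}r$. Also $\bar\nabla^2r=\tn^2r-q\tilde h$ on $T\partial M$, and $a$ has the eigenvalue $q^{-2}$. Thus, almost everywhere,
\begin{equation}\label{div}
\overline{\operatorname{div}}\Big(\frac{\bar\nabla r}q\Big)=\frac{a^{ij}\bar\nabla^2_{ij}r}q=\frac{\Delta_{\tg}r}q-a^{ij}\tilde h_{ij}\le\frac b{\rho q}-\frac k{q^2}.
\end{equation}

The resulting inequality also holds in the sense of distributions on $\partial M\setminus\{x\}$. To see this, mollify $r$ in a small chart. The gradients of the mollifications have norm bounded away from $1$, and their Hessians are uniformly bounded above. So the corresponding left sides of (\ref{div}) are uniformly bounded above. They converge almost everywhere, while the vector fields converge in $L^1$. The reverse Fatou lemma gives the claim.

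Test the inequality against $\rho^2$. The error from a cutoff at $x$ tends to $0$, because $\rho/q$ is bounded. We obtain
\[
k\int_{\partial M}\frac{\rho^2}{q^2}\le(b+2)\int_{\partial M}\frac\rho q ,
\]
and the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

\end{document}
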